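\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\widetilde{\mathcal H}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{Tensor Renormalization Group at All Noncritical Temperatures:\\ Discontinuity Fixed Points in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kennedy and Rychkov constructed an exact renormalization group (RG) map for 2D tensor networks near the two-phase discontinuity fixed point, and applied it to the Ising model at sufficiently low temperature. We remove the restrictions on the dimension, the number of phases and the temperature. For all $d\ge2$ and $n\ge1$ we construct an analytic tensor RG map near the whole simplex of $n$-phase zero-temperature tensors. It contracts perturbations of size less than $\eps$ by any prescribed power of $\eps$, and its flow realizes the Gibbs phase rule. We also prove that the Ising model on $\Z^d$, at every $(\beta,h)$ except the critical point, is brought into the domain of this map by one exact coarse-graining step. The critical point is a true exception. In particular, at $h=0$ the model flows to the discontinuity fixed point for every $\beta>\beta_c$. It follows that at every $\beta>\beta_c$ the first-order transition survives small finite-range perturbations, which need be neither ferromagnetic nor spin-flip invariant.
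\end{abstract}

\tableofcontents

\section{Introduction}

In the renormalization group (RG) picture, a phase of a lattice model is the basin of attraction of a fixed point. This involves a local claim, that there is a well-behaved RG map near the fixed point, and a global claim, that the whole phase, right up to the critical point, is attracted to it. This paper proves a form of both claims for tensor RG \cite{LN}, in which the partition function is written as a tensor network and each step replaces the network by a smaller one of the same value.

The rigorous theory of tensor RG was initiated by Kennedy and Rychkov, who proved in \cite{KR1} that the 2D high-temperature fixed point is stable. Ebel \cite{Eb} did this in 3D. Ebel, Kennedy and Rychkov \cite{EKR} obtained an explicit basin of attraction in 2D, which contains the Ising model for $\beta\le0.12$ (here $\beta_c\approx0.44$).

Our starting point is the low-temperature paper \cite{KR2}. It treats 2D tensors $\alpha A^{(+)}+(1-\alpha)A^{(-)}+B$, where $A^{(\pm)}$ describe the two ground states, $\alpha$ is bounded away from $0$ and $1$, and $\|B\|<\eps$. Theorem 6.1 there gives an analytic RG map with $\|B'\|\le C\eps^{1/2}\|B\|$, for which $\frac12A^{(+)}+\frac12A^{(-)}$ is a discontinuity fixed point in the sense of Nienhuis and Nauenberg \cite{NN}. The first-order transition of the perturbed Ising model at $\beta\gg1$ is deduced from it. Dimensions $d\ge3$ and the phase diagram for three or more phases are posed in \cite{KR2} as open problems.

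We solve both problems. For any $d\ge2$, $n\ge1$ and $\kappa\ge1$ we construct an analytic RG map on the tensors
\[
A=\alpha_1A^{(1)}+\dots+\alpha_nA^{(n)}+B,\qquad\|B\|<\eps,\qquad\text{with}\qquad \|B'\|\le C\eps^\kappa\|B\|
\]
(Theorem \ref{th:map}). The weights $\alpha$ range over a neighborhood of the closed simplex, so a single map covers the pure phases and all their mixtures. For $n=1$ this gives the stability of the high-temperature fixed point in every dimension. Theorem \ref{th:flow} determines the flow and the free energy.

We then pass from a small neighborhood of the fixed point to the whole phase. By Theorems \ref{th:entry} and \ref{th:ising}, after one exact coarse-graining step the Ising model in any dimension $d\ge2$ flows
\begin{equation}\label{eq:main}
\begin{aligned}
&\text{to the discontinuity fixed point}&&\text{if } h=0\text{ and }\beta>\beta_c,\\
&\text{to the one-phase fixed point}&&\text{if } h\ne0\text{ or }\beta<\beta_c .
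\end{aligned}
\end{equation}
At the critical point no such step exists. Small finite-range perturbations are allowed. For every $\beta>\beta_c$ they shift the transition to a field $h_c$, at which the magnetization still jumps.

There is a price for this generality. Our rescaling factor is large, whereas that of \cite{KR2} is $4$. Also, the first coarse-graining step depends on $\beta$ and $h$, and we have no explicit bound on its scale.

Let us compare with other methods. At very low temperature, the phase diagram of models with finitely many spin values is given by Pirogov--Sinai theory \cite{PS,Za} and by the contour RG of \cite{GKK}. In the uniqueness region, cluster expansions and convergence of block-spin transformations are known under strong mixing conditions \cite{OP,BCO}. Arz \cite{Arz} recently studied the convergence of noncritical Ising measures to trivial fixed points under real-space transformations, by means of cluster representations. Analyticity of the Ising free energy at noncritical parameters is due to Ott \cite{Ott1,Ott2}, and that of the spontaneous magnetization to D'Alimonte and Gassmann \cite{DG}. We know of no earlier proof that the first-order transition is stable under non-symmetric perturbations for all $\beta>\beta_c$. The nonperturbative input for \eqref{eq:main} consists of the mixing and coarse-graining theorems of \cite{ABF,Pi,Bo,DGR,Ott1}. Strong mixing is not needed.

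Section \ref{sec:tensors} contains notation and two ways of writing a local sum as a tensor network. Section \ref{sec:entry} constructs the first coarse-graining step. Section \ref{sec:map}, which is independent of it, constructs the RG map. Section \ref{sec:flow} studies the flow, the free energy and the magnetization, and Section \ref{sec:final} lists open problems. Appendix \ref{app} adapts the known mixing estimates to slowly varying couplings.

\section{Tensors}\label{sec:tensors}

\subsection{Tensor networks}

Throughout, $d\ge2$, $Q=\{1,\dots,n\}$, and $\mathcal I\supset Q$ is a countably infinite set. Lattice tensors have $2d$ legs indexed by $\mathcal I$, and $\|\cdot\|$ is the Hilbert--Schmidt (HS) norm. For $L=(L_1,\dots,L_d)$ with all $L_i\ge2$, we write $|L|=\prod_iL_i$, and $Z(A,L)$ is the contraction of copies of $A$ on the torus with sides $L_i$.

If HS tensors are contracted and no tensor is contracted with itself, the norm of the result is at most the product of their norms \cite[Prop.~2.4]{KR2}. A tensor whose legs in a given direction are indexed by another countable set can be reindexed by injecting that set into $\mathcal I$ and padding with zeros. This changes neither its norm nor $Z$.

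The tensor $A^{(q)}$ has the single nonzero component $A^{(q)}_{q\dots q}=1$. Let $\HH$ be the space of complex HS tensors with $B_{q\dots q}=0$ for all $q\in Q$, and put
\[
A(\alpha,B)=\sum_{q\in Q}\alpha_qA^{(q)}+B,\qquad \sum_q\alpha_q=1,\quad B\in\HH .
\]
We denote by $\Delta$ the simplex of probability vectors $\alpha$, and by $\alpha_S$ the uniform distribution on a nonempty set $S\subset Q$.

Configurations on a torus are identified with periodic configurations on $\Z^d$, and all local rules are applied to the periodic extension. Distances are in the sup norm. Adjacency and connectedness refer to nearest neighbors unless stated otherwise. The order on $\Z^d$ is lexicographic.

\subsection{Local sums as tensor networks}

The first lemma is the usual higher-block coding. Let each site $z$ carry variables $s^1_z,\dots,s^k_z$ with values in finite sets, and fix radii $r_j\ge1$. The \emph{pattern} at $z$ is $\pi_z(s)=(s^j_{z+y})_{j\le k,\,|y|\le r_j}$.

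\begin{lemma}\label{lem:window}
For any complex function $t$ on patterns there is a finite-dimensional tensor $A$ such that $Z(A,L)=\sum_s\prod_zt(\pi_z(s))$ for all $L$. Each pattern $\pi$ gives one component of $A$, equal to $t(\pi)$, and the other components vanish. For a pattern which is constant in space, all $2d$ indices may be identified with its constant value.
\end{lemma}

\begin{proof}
Index the bond from $z$ to $z+e_i$ by the values of the variables which occur in both $\pi_z$ and $\pi_{z+e_i}$. A pattern determines its $2d$ indices and is determined by them. Patterns which agree across every bond come from a unique $s$.
\end{proof}

In this coding, a site next to an excitation carries a nontrivial tensor even if it is not excited itself. For the RG map we must avoid this, since we want $B'=0$ when $B=0$. The second lemma passes information through excited sites only.

Let $\Sigma$ be a finite set disjoint from $Q$, and let $s_z\in Q\cup\Sigma$. Call $z$ \emph{active} if $s_z\in\Sigma$. For active $z$, let $\cN_k(z)$ be the set of sites which can be reached from $z$ in at most $k$ steps through active sites. The \emph{view} of radius $k$ at $z$ is the restriction of $s$ to $\cN_k(z)$, translated by $-z$.

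\begin{lemma}\label{lem:view}
Let an HS tensor $T(v)$ be given for each view $v$ of radius $k$. There is a tensor $\widehat B$ such that, for all $a_q\in\mathbb C$ and all $L$,
\[
Z\Bigl(\sum_qa_qA^{(q)}+\widehat B,L\Bigr)=\sum_sZ_s .
\]
Here $Z_s$ is the network which has $a_qA^{(q)}$ where $s_z=q$, and $T(v)$ at an active site with view $v$. The tensor $\widehat B$ is linear in the $T(v)$, it is real if they are real, and $\|\widehat B\|\le C\max_v\|T(v)\|$ with $C=C(d,k,|\Sigma|)$. Its component $\widehat B_{q\dots q}$ is the sum of $T(v)_{q\dots q}$ over the views consisting of a single site.
\end{lemma}

\begin{proof}
Give each active site a \emph{record} $\hat s=(v^0,\dots,v^k)$ of alleged views of radii $0,\dots,k$. Give it also a \emph{guess} for each of its $2d$ neighbors, which is either a record or the symbol $\emptyset$, meaning inactive. Call these data consistent if, for each $j\ge1$, $v^j$ is the union of $v^0$ and the translates of the radius $j-1$ views in the guesses. If all guesses are correct, then by induction on $j$ the data are consistent everywhere exactly when all alleged views are the true ones.

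Let $\widehat B$ be the sum of $T(v^k)$ over consistent data, with the legs transformed as follows. On a leg whose guess is a record, the index $i$ becomes $(\hat s_-,\hat s_+,i)$. Here $\hat s_-,\hat s_+$ are the records, own or guessed, at the lower and upper ends of the bond. On a leg with guess $\emptyset$, the basis vector $|i\rangle$ becomes $|i\rangle+|i'\rangle$ if the leg points in a positive direction, and $|i\rangle-|i'\rangle$ otherwise. Here $i'$ runs over a new copy of $\mathcal I$.

Expand the network according to which sites carry $\widehat B$. A bond between $\widehat B$ and $A^{(q)}$ forces the guess $\emptyset$. On a bond between two copies of $\widehat B$, two guesses $\emptyset$ give the factor $1-1=0$, one guess $\emptyset$ gives $0$, and two records must both be correct. So exactly the correct guesses survive, and for them the original indices are contracted as in $Z_s$. The other assertions follow from the definition of $\widehat B$.
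\end{proof}

\section{From lattice models to tensor networks}\label{sec:entry}

Let $O_1,\dots,O_J$ be real functions of finitely many spins, and let $O_{i,x}$ be their translates. For $\gamma\in\mathbb C^J$ consider, on the torus with sides $L$,
\begin{equation}\label{eq:model}
Z_\gamma(L)=\sum_{\sigma_x=\pm1}\exp\Bigl(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x\sigma_x+\sum_{i,x}\gamma_iO_{i,x}(\sigma)\Bigr).
\end{equation}

\begin{theorem}\label{th:entry}
Let $d\ge2$, $\beta>0$, $h\in\mathbb R$ and $(\beta,h)\ne(\beta_c,0)$. Put $n=2$ if $h=0$ and $\beta>\beta_c$, and $n=1$ otherwise. For every $\eta>0$ there are an integer $b_0$, a number $\nu_0>0$ and an entire family of finite-dimensional tensors $B(\gamma)\in\HH$, real for real $\gamma$, such that
\[
Z_\gamma(b_0L)=\nu_0^{|L|}\,Z\bigl(A(\alpha_Q,B(\gamma)),L\bigr)\quad\text{for all $L$ and $\gamma$},\qquad\|B(0)\|<\eta .
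\]
\end{theorem}

The proof occupies the rest of the section. We freeze the system gradually outside a set of cells, and recover the true model by inclusion--exclusion over this set. Expansions in the couplings of this general kind go back to \cite{GJS}. Mixing gives a small factor for each cell. This does not yet give a small tensor, because cutting through a cell of side $\ell$ can cost $e^{C\ell^d}$, which is far more than the gain. We therefore let the block boundaries depend on the configuration, and place them where they cut few cells.

\subsection{Freezing}

By symmetry we assume $h\ge0$. For an edge $e=\langle xy\rangle$ write $\sigma_e=\sigma_x\sigma_y$. Up to a constant per site, the Ising weight is
\begin{equation}\label{eq:weight}
\prod_e\bigl(1-p_e\one[\sigma_e=-1]\bigr)\prod_x\bigl(1-p_x\one[\sigma_x=-1]\bigr),\qquad p_e=1-e^{-2\beta},\quad p_x=1-e^{-2h}.
\end{equation}
In \emph{case I} ($n=1$) we shall raise the site parameters, and in \emph{case II} ($n=2$) the edge parameters. Accordingly, $a$ denotes a site in case I and an edge in case II, and $p_0$ is the value of $p_a$ in \eqref{eq:weight}. The site $x$ and the edges from $x$ to $x+e_i$ are \emph{based} at $x$, and $x(a)$ is the base point of $a$. A \emph{profile} is a family $p_a\in[p_0,1]$. It is \emph{$\ell$-slow} if $|p_a-p_{a'}|\le|x(a)-x(a')|/\ell$.

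Divide $\Z^d$ into cubic \emph{cells} of side $\ell$, where $\ell$ is large. Let $K_k(u)$ be the cube of cells within $k$ cells of the cell $u$. We identify sets of cells with their unions. In this section $C$ denotes constants independent of $\ell$, and $\delta$ denotes positive quantities which decay faster than any power of $\ell$. Both may change from line to line, and both are uniform in all sets and spin configurations.

In case II we use the Fortuin--Kasteleyn (FK) representation \cite{Gr}. For cubes $\Lambda\subset\Lambda'$, the annulus consists of the edges of $\Lambda'$ which are not edges of $\Lambda$. Let $\cU(\Lambda,\Lambda')$ be the event that at most one open cluster of the annulus joins $\Lambda$ to the boundary of $\Lambda'$. Put $\cU_k(u)=\cU(K_k(u),K_{k+1}(u))$. The following is proved in Appendix \ref{app}.

\begin{prop}\label{prop:mix}
Fix an $\ell$-slow profile and $1\le k\le6$. Consider the Ising measures (case I) or the FK measures (case II) in finite domains containing $K_{k+1}(u)$, with arbitrary boundary conditions. Their marginals on $K_k(u)$ are within $\delta$ of each other in total variation. In case II, each of them gives $\cU_k(u)$ probability at least $1-\delta$.
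\end{prop}

For a set $X$ of cells define the $\ell$-slow profile
\[
p_a(X)=\min\{1,\ p_0+\dist(x(a),X)/\ell\}.
\]
If $a$ is based in the cell $u$, then $p_a(X)$ depends only on $X\cap K_1(u)$, and equals $1$ if this set is empty.

For a finite set of sites $V$, let $Z_V^\sigma(p)$ be the sum, over the spins in $V$, of the product of those factors in \eqref{eq:weight} which involve a spin in $V$. The spins outside $V$ are given by $\sigma$. We abbreviate $Z_V^\sigma(p(X))$ to $Z_V^\sigma(X)$. Clearly $Z_V^+(X)$ increases with $V$, and $Z_V^+(\emptyset)=1$. Moreover
\begin{equation}\label{eq:griffiths}
Z_V^\sigma(p)\le Z_V^+(p),\qquad Z_V^\sigma(p')\,Z_V^+(p)\le Z_V^+(p')\,Z_V^\sigma(p)\quad\text{for }p\le p'.
\end{equation}
The first inequality follows by expanding the factors $(1-p/2)+(p/2)\sigma_a$. For the second we may assume, by continuity, that all parameters are less than $1$. Then $\partial_{p_a}\log Z_V^\sigma=-(1-\langle\sigma_a\rangle_V^\sigma)/(2-2p_a)$, and $\langle\sigma_a\rangle_V^\sigma\le\langle\sigma_a\rangle_V^+$ by Griffiths' comparison inequality \cite[Ch.~3]{FV}.

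The effect of removing one cell from $X$ is measured by
\[
\rho_V^\sigma(X,u)=\frac{Z_V^\sigma(X\setminus\{u\})}{Z_V^\sigma(X\cup\{u\})},\qquad \rho^\sigma(X,u)=\rho^\sigma_{K_4(u)}(X,u).
\]
If the denominator vanishes, so does the numerator, and we set the ratio to $0$. Note that $\rho^\sigma(X,u)$ depends only on $X\cap K_6(u)$ and on the spins in $K_5(u)\setminus K_4(u)$.

\begin{lemma}\label{lem:local}
For $V\supset K_4(u)$ we have $|\log\rho_V^+(X,u)|\le C\ell^d$ and $|\log\rho_V^+(X,u)-\log\rho^+(X,u)|\le\delta$. In case I also $|\log\rho^\sigma(X,u)-\log\rho^+(X,u)|\le\delta$ for every $\sigma$.
\end{lemma}

\begin{proof}
Interpolate linearly between $p(X\cup\{u\})$ and $p(X\setminus\{u\})$. The intermediate profiles are $\ell$-slow, and only the $O(\ell^d)$ parameters based in $K_1(u)$ change. It suffices to show that, for these parameters, $\partial_{p_a}\log Z$ is bounded and is the same up to $\delta$ for the volumes and boundary conditions being compared.

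In case I, let $w_\pm$ be the product of the edge factors at $x$ when $\sigma_x=\pm1$. Summing over $\sigma_x$ gives
\[
\partial_{p_x}\log Z_V^\sigma=-\Bigl\langle\frac{w_-}{w_++(1-p_x)w_-}\Bigr\rangle_V^\sigma .
\]
This is the expectation of a function of the spins in $K_2(u)$ bounded by $e^{4d\beta}$, so Proposition \ref{prop:mix} applies.

In case II, $Z_V^+=\sum_\omega2^{k(\omega)}\prod_ep_e^{\omega_e}(1-p_e)^{1-\omega_e}$, where $k(\omega)$ counts the clusters contained in $V$. Let $\phi_V$ be the corresponding wired measure. Let $F_e$ be the event that the endpoints of $e$ are not connected without using $e$, connections through the wired exterior being allowed. Summing over $\omega_e$ gives the factor $1-\frac12p_e\one[F_e]$. Hence
\[
\partial_{p_e}\log Z_V^+=-\phi_V(F_e)/(2-p_e).
\]
On $\cU_2(u)$ the event $F_e$ is determined by the edges of $K_3(u)$, and Proposition \ref{prop:mix} applies again.
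\end{proof}

We now introduce a local normalization. Let $X_{\le u}=\{v\in X:v\le u\}$. Put $\lambda_u(X)=1/\rho^+(X_{\le u},u)$ for $u\in X$, and $\lambda_u(X)=1$ otherwise. For finite $X$ let $\lambda(X)=\prod_u\lambda_u(X)$. Adding the cells of $X$ in order and using Lemma \ref{lem:local}, we get
\begin{equation}\label{eq:norm}
Z_V^+(X)=\lambda(X)\,e^{O(\delta|X|)}\qquad\text{for all sufficiently large }V.
\end{equation}
Furthermore,
\begin{equation}\label{eq:normratio}
\frac{\lambda(X\cup\{u\})}{\lambda(X\setminus\{u\})}=\frac{e^{O(\delta)}}{\rho^+(X,u)} .
\end{equation}
Indeed, the left side and $\rho^+(X,u)$ depend only on $X\cap K_{12}(u)$. So we may assume $|X|\le C$, and then \eqref{eq:norm} and Lemma \ref{lem:local} give \eqref{eq:normratio}.

Let $k_u(X,\sigma)$ be the product of the factors in \eqref{eq:weight} based in the cell $u$, with the profile $p(X)$, multiplied by
\[
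\lambda_u(X)^{-1}\exp\Bigl(\one[u\in X]\sum_i\sum_{x\in u}\gamma_iO_{i,x}(\sigma)\Bigr).
\]
Set $r=7$. For large $\ell$, $k_u$ depends only on $X$ and $\sigma$ in $K_r(u)$. When $X$ is the whole torus, $\sum_\sigma\prod_uk_u$ is $Z_\gamma$ up to a positive constant per cell, independent of $\gamma$. Up to this constant, inclusion--exclusion gives
\begin{equation}\label{eq:incl}
Z_\gamma\ \propto\ \sum_Y\sum_{X\subset Y}\sum_\sigma\ \prod_u(-1)^{\one[u\in Y\setminus X]}\,k_u(X,\sigma).
\end{equation}

\subsection{The Peierls bound}

For a set $P$ of cells, let $\partial P$ be the set of cells $u$ such that $K_{2r}(u)$ meets both $P$ and its complement.

\begin{lemma}\label{lem:peierls}
Let $\gamma=0$. Let $P$ be a finite set of cells and $Y$ any set of cells. Let $H$ consist of the cells $u$ such that $K_r(u)$ is contained in $P$ and meets $Y$. Fix $X\subset Y$ and $\sigma$ outside $H$. Let $T$ be the sum of $\prod_{u\in P}(-1)^{\one[u\in Y\setminus X]}k_u(X,\sigma)$ over $X\cap H\subset Y\cap H$ and over the spins in $H$. Then
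\[
|T|\le\delta^{|Y\cap P|}\,e^{C\ell^d|Y\cap\partial P|}.
\]
\end{lemma}

\begin{proof}
Put $Y_0=(Y\cap P)\setminus\partial P$ and $Y_1=Y\cap\partial P$. The other cells of $Y$ do not affect $T$, so we delete them. Choose $U\subset Y_0$ with mutual distances greater than $2r$ and $|U|\ge(4r+1)^{-d}|Y_0|$. The cubes $K_r(u)$, $u\in U$, are disjoint and contained in $H$.

Fix $X\setminus U$, in at most $2^{|Y|}$ ways, and from now on let $X$ be the corresponding set which contains all of $U$. We sum over the sets $X\setminus U'$, $U'\subset U$, and perform first the spin sums in the cubes $K_4(u)$. Each $\lambda_v$ depends on at most one cell of $U$, and those which do so have $v\in P$. By \eqref{eq:normratio} the result is
\begin{equation}\label{eq:product}
\pm\prod_{v\in P}\lambda_v(X)^{-1}\sum_{\sigma\text{ in }H}W(\sigma)\prod_{u\in U}\Bigl(1-e^{O(\delta)}\frac{\rho^\sigma(X,u)}{\rho^+(X,u)}\Bigr),
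\end{equation}
where $W$ is the product of the factors in \eqref{eq:weight} based in $P$, with the profile $p(X)$.

Put $G_u(\sigma)=1-\rho^\sigma(X,u)/\rho^+(X,u)$. By \eqref{eq:griffiths}, $0\le G_u\le1$. Each factor of the last product in \eqref{eq:product} is at most $\delta+2G_u$ in absolute value. Also $W\le W_H$, where $W_H$ keeps only the factors involving a spin in $H$. We claim that for every $U'\subset U$,
\begin{equation}\label{eq:claim}
\sum_{\sigma\text{ in }H}W_H(\sigma)\prod_{u\in U'}G_u(\sigma)\le\delta^{|U'|}Z_H^+(X).
\end{equation}
In case I we have $G_u\le\delta$ by Lemma \ref{lem:local}, so this follows from \eqref{eq:griffiths}.

In case II we use the FK representation. The weight of a bond configuration $\omega$ is its wired weight, times the indicator that $\omega$ joins no two opposite boundary spins. Given $\omega$, the clusters contained in $H$ have independent uniform signs. Consider the clusters of $\omega$ restricted to $K_6(u)$ which meet $K_5(u)$. On $\cU_5(u)$, at most one of them reaches the boundary of $K_6(u)$. Average $G_u$ over the signs of the others. Since $G_u(-\sigma)=G_u(\sigma)$, the average does not depend on the sign of the exceptional cluster. It is therefore a function $\bar G_u(\omega)$ of the edges of $K_6(u)$. Put $\bar G_u=1$ off $\cU_5(u)$. Different $u$ involve averages over different clusters. Dropping the indicator, we bound the left side of \eqref{eq:claim} by
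\[
Z_H^+(X)\,\phi_H\Bigl(\prod_{u\in U'}\bar G_u\Bigr).
\]
Let $V=K_7(u)$. By Proposition \ref{prop:mix}, the conditional expectation of $\bar G_u$ given the edges outside $V$ is at most
\[
\phi_V(\bar G_u)+\delta\le\langle G_u\rangle_V^++2\delta=1-\frac{\rho_V^+(X,u)}{\rho^+(X,u)}+2\delta .
\]
The equality holds because $\langle\rho^\sigma(X,u)\rangle_V^+=\rho_V^+(X,u)$, by the Markov property. By Lemma \ref{lem:local} the right side is $O(\delta)$. Conditioning successively proves \eqref{eq:claim}.

Thus \eqref{eq:product} is at most $(3\delta)^{|U|}Z_H^+(X)\prod_{v\in P}\lambda_v(X)^{-1}$ in absolute value. By \eqref{eq:norm}, $Z_H^+(X)\le\lambda(X)e^{\delta|Y|}$. The factors $\lambda_v$ with $v\notin P$ contribute at most $e^{C\ell^d|Y_1|}$ to $\lambda(X)$. After enlarging $\delta$ we obtain $|T|\le\delta^{|Y_0|}e^{C\ell^d|Y_1|}$. We may assume $e^{-\ell}\le\delta\le1$, and the lemma follows.
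\end{proof}

\subsection{Blocks with movable boundaries}

\begin{proof}[Proof of Theorem \ref{th:entry}]
Group the cells into blocks $D_z$, $z\in\Z^d$, with $M=\ell^d$ cells on a side. Thus $b_0=\ell^{d+1}$. Given $Y$, let $y_z$ be the number of cells of $Y$ in the blocks $D_{z'}$ with $|z'-z|\le5$. From now on $\delta$ is the number in Lemma \ref{lem:peierls}.

\emph{The regions.} Among the cubes $\{u:\dist(u,D_z)\le j\}$, $0\le j\le M/2$, with distances measured in cells, let $E_z$ be the smallest one that minimizes $|Y\cap\partial E_z|$. A cell lies in the boundary of at most $4r$ of these cubes. So $|Y\cap\partial E_z|$ is at most $C/M$ times the number of cells of $Y$ in the $3^d$ blocks around $D_z$. The regions
\[
P_z=E_z\setminus\bigcup_{z'<z}E_{z'}
\]
partition the cells. Only $z'$ with $|z'-z|\le2$ matter in this union, and $\partial P_z\subset\bigcup_{|z'-z|\le2}\partial E_{z'}$. Hence $P_z$ is determined by $Y$ in the blocks within distance $3$ of $z$, and
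\begin{equation}\label{eq:cut}
|Y\cap\partial P_{z'}|\le Cy_z/M\qquad\text{for }|z'-z|\le2 .
\end{equation}

\emph{Factorization.} Call a cell $u$ \emph{frozen} if $K_r(u)$ misses $Y$. Call it \emph{hidden} if it is not frozen and $K_r(u)$ lies in a single region. Let $\xi_z$ consist of the restrictions of $X$ and $\sigma$ to the cells of $D_z$ which are not hidden. The variables in a hidden cell of $P_z$ enter only those $k_u$ with $u\in P_z$. So, for fixed $Y$ and $\xi$, the sum over the hidden variables in \eqref{eq:incl} equals $\prod_zT_z$, where $T_z$ is the sum defined in Lemma \ref{lem:peierls}, for $P=P_z$ and general $\gamma$.

Apply Lemma \ref{lem:window} to the variables $Y\cap D_z$, with radius $5$, and $\xi_z$, with radius $1$. The pattern at $z$ determines $T_z$. It also determines which cells are frozen or hidden in the $3^d$ blocks around $D_z$. Call the pattern \emph{allowed} if the following hold in these blocks:
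\begin{itemize}
\item $\xi$ is defined exactly on the cells which are not hidden, and has $X\subset Y$;
\item $\sigma$ is constant on each connected set of frozen cells, and equals $+1$ there in case I.
\end{itemize}
All nonzero terms of \eqref{eq:incl} have these properties. Put $t=0$ for patterns which are not allowed, and otherwise
\[
t(\pi_z)=\delta^{\theta_z}T_z,\qquad\theta_z=11^{-d}y_z-|Y\cap P_z| .
\]
The $\theta_z$ sum to zero over the torus. So the resulting tensor reproduces the right side of \eqref{eq:incl}. It is entire in $\gamma$ and real for real $\gamma$.

\emph{The norm.} There are exactly $n$ allowed patterns with $y_z=0$. They are constant and have $t=1$, so they give $\sum_qA^{(q)}$.

Let $y=y_z\ge1$ and $\gamma=0$. By Lemma \ref{lem:peierls}, \eqref{eq:cut} and $M=\ell^d$, we have $|t|\le(C\delta^{11^{-d}})^y$. We count the allowed patterns with this $y$. There are at most $(11M)^{dy}$ choices for $Y$ and $2^y$ for $X$. In the $3^d$ central blocks at most $Cy$ cells are not frozen. So the frozen cells form at most $1+Cy$ components, each carrying a single sign. A cell of these blocks which is neither frozen nor hidden is within $r$ cells of $Y\cap\partial P_{z'}$ for some $|z'-z|\le2$. By \eqref{eq:cut}, such cells contain at most $C\ell^dy/M=Cy$ spins in all. Thus there are at most $(CM^d)^y$ patterns, and the part of the tensor with $y\ge1$ has norm at most
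\[
\sum_{y\ge1}\bigl(C\ell^{d^2}\delta^{11^{-d}}\bigr)^y .
\]
This tends to $0$ as $\ell\to\infty$. Dividing the tensor by $n$ completes the proof.
\end{proof}

\begin{remark}\label{rem:uniform}
In case I, the estimates for a given $h\ge0$ hold with the same $C$ and $\delta$ for all $h'\in[h,\infty]$, since the class of profiles only shrinks. The tensor is jointly continuous in $e^{-2h'}\in[0,e^{-2h}]$ and $\gamma$. So one $b_0$ and one neighborhood of $\gamma=0$ give $\|B(\gamma)\|<\eta$ for all $h'\ge h$.
\end{remark}

\section{RG map construction}\label{sec:map}

A \emph{closed network} of $B$ is the number obtained by placing $B$ at the sites of a finite subset of $\Z^d$, contracting the internal bonds, and fixing each remaining leg to some index in $Q$. We call two tensors \emph{similar} if all their closed networks agree.

\begin{theorem}\label{th:map}
Let $d\ge2$, $n\ge1$ and $\kappa\ge1$ be integers. There are an even integer $b=b(d,\kappa)$ and numbers $w_0,\bar\eps>0$ with the following property. Put $N=b^d$ and
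\[
\Pi=\Bigl\{\alpha\in\mathbb C^n:\ \sum_q\alpha_q=1,\ \dist(\alpha,\Delta)<w_0\Bigr\}.
\]
For each $0<\eps<\bar\eps$ there are a map $\cR_\eps:(\alpha,B)\mapsto(\alpha',B')$ and a function $\nu$ on $\Pi\times\{B\in\HH:\|B\|<\eps\}$, with $\sum_q\alpha'_q=1$ and $B'\in\HH$, such that
\[
Z(A(\alpha,B),bL)=\nu^{|L|}Z(A(\alpha',B'),L)\qquad\text{for all }L.
\]
The following hold with constants independent of $\eps$.
\begin{itemize}
\item[(a)] $\nu$ and $\cR_\eps$ are analytic, and real for real arguments.
\item[(b)] $\nu=\sum_q\alpha_q^N+O(\|B\|^2)$ and $\alpha'_q=\alpha_q^N/\sum_{q'}\alpha_{q'}^N+O(\|B\|^2)$.
\item[(c)] $\|B'\|\le C\eps^\kappa\|B\|$.
\item[(d)] If $\eps$ is changed and $B$ is replaced by a similar tensor in the new domain, then $\nu$ and $\alpha'$ are unchanged and $B'$ is replaced by a similar tensor.
\end{itemize}
\end{theorem}

The proof has four steps. We expand in $B$, and then insert counterterms given by a truncated cluster expansion. These cancel all small isolated excitations, and take the place of the gauge transformations and disentanglers of \cite{KR1,KR2}. Finally we share the small factors among the blocks which remain excited. This last step is the reweighting trick of \cite{KR1}. We fix
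\[
R=2^{d+1},\qquad k_0=(\kappa+1)(2R+1)^d,\qquad m=k_0^d,\qquad b=8m,
\]
and in this section the blocks are $D_z=bz+\{0,\dots,b-1\}^d$. The identities we derive are polynomial in $\alpha$, so we may assume while proving them that all $\alpha_q\ne0$.

\subsection{Step 1 -- labels}

Expand the network by choosing at each site $x$ either $\alpha_qA^{(q)}$ or $B$. Record the choice by a label $\sigma_x=q$ or $\sigma_x=\bullet$. A \emph{mismatch} is a pair of adjacent sites with different labels in $Q$. Terms with a mismatch vanish. We discard the labelings with a mismatch inside a block.

\begin{lemma}\label{lem:geom}
If a labeling of a block has no mismatch and has $k<b$ bullets, then all but at most $k^d$ of its sites carry the same label in $Q$.
\end{lemma}

\begin{proof}
Consider the sections $\{x_i=\text{const}\}$ of the block which contain no bullet. Each is connected, there is one in every direction, and two in different directions intersect. Since $d\ge2$, their union is connected and so carries one label. Its complement is the product of the $d$ coordinate projections of the set of bullets.
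\end{proof}

Call a block \emph{quiet, of phase $q$,} if fewer than $m$ of its sites have $\sigma_x\ne q$. By Lemma \ref{lem:geom}, a block which is not quiet has at least $k_0$ bullets. Also, a quiet block of phase $q$ with $k$ bullets has at most $k^d$ sites with $\sigma_x\ne q$. In a labeling without mismatches, adjacent quiet blocks have the same phase, because $b^{d-1}>2m$.

\subsection{Step 2 -- counterterms}

Fix a phase $q$. A \emph{droplet} is a nonempty connected set $F\subset\Z^d$ with $|F|<m$, with labels different from $q$, such that extending the labels by $q$ produces no mismatch. Its weight is
\[
w(F)=\alpha_q^{-|F|}\prod_{x\in F:\ \sigma_x\in Q}\alpha_{\sigma_x}\ \cdot\ \langle F\rangle .
\]
Here $\langle F\rangle$ is the contraction of the tensors $A^{(\sigma_x)}$ and $B$ on $F$, with the outgoing legs fixed to $q$. By Lemma \ref{lem:geom},
\begin{equation}\label{eq:iso}
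|F\cap D_z|\le(\text{number of bullets of $F$ in $D_z$})^d\qquad\text{for every }z .
\end{equation}

For the moment regard the $w(F)$ as formal variables of degree $|F|$. Monomials $w^\tau$ are indexed by finite multisets $\tau$ of droplets, and the support of $\tau$ is the union of its droplets. A family of droplets is \emph{compatible} if they are pairwise disjoint and non-adjacent. Let $\Xi$ be the sum of $w^\tau$ over the finite compatible families.

If we keep only two sets of variables whose supports are disjoint and non-adjacent, $\Xi$ factorizes. Therefore every monomial in $\log\Xi$ has connected support. Let $\Phi_z$ be the sum of the terms of $\log\Xi$ which have degree less than $m$ and whose support has its first point in $D_z$. This sum is finite, and
\begin{equation}\label{eq:formal}
\Xi\prod_ze^{-\Phi_z}=1+(\text{terms of degree at least }m).
\end{equation}
Write $e^{-\Phi_z}=\sum_\tau c_z(\tau)w^\tau$. If the supports of $\tau$ and $\tau'$ are disjoint and non-adjacent, then $c_z(\tau+\tau')=c_z(\tau)c_z(\tau')$. If $c_z(\tau)\ne0$, every component of the support of $\tau$ meets $D_z$.

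Let $[\,\cdot\,]$ denote truncation to degrees less than $m$. Substituting the actual weights, define
\[
a_q=\alpha_q^N\,[e^{\Phi_z}],\qquad r_q=\alpha_q^N\bigl(1-[e^{\Phi_z}][e^{-\Phi_z}]\bigr).
\]
These do not depend on $z$. The terms of $r_q$ have degrees between $m$ and $2m$, so by \eqref{eq:iso} each contains at least $k_0$ factors $B$. A droplet with one bullet is a single site and has weight $B_{q\dots q}/\alpha_q=0$. Hence, for bounded $\alpha$ and $\|B\|\le1$,
\begin{equation}\label{eq:aq}
a_q=\alpha_q^N+O(\|B\|^2),\qquad r_q=O(\|B\|^{k_0}).
\end{equation}

In each quiet block $z$ of phase $q$, write the product of the $\alpha$'s as $\alpha_q^N$ times a Laurent monomial, and substitute
\begin{equation}\label{eq:subst}
\alpha_q^N=\sum_{\deg\tau<m}a_q\,c_z(\tau)\,w^\tau+r_q .
\end{equation}
The choice of a term is recorded by the \emph{tag} of the block, which is either a multiset $\tau$ with $c_z(\tau)\ne0$ or the word ``remainder''. A \emph{configuration} is a labeling together with tags on the quiet blocks. The partition function is the sum of the values of all configurations.

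In each quiet block, the total power of $\alpha_q$ is at least $N-3m>0$. So no negative powers of $\alpha$ remain. This is why the map will be defined near the faces of $\Delta$.

\subsection{Step 3 -- cancellation}

Given a configuration, let $\mu(x)$ be the number of tag droplets containing $x$, counted with multiplicity, plus $1$ if $x$ lies in a quiet block and $\sigma_x$ differs from the phase of that block. Call a block \emph{heavy} if it is not quiet or if its tag is the remainder. Its \emph{mass} is
\[
m_z=\sum_{x\in D_z}\mu(x)+m\,\one[z\text{ is heavy}].
\]
Call $z$ \emph{active} if $m_z>0$, and define $\cN_k(z)$ as in Section \ref{sec:tensors}. An inactive block has a constant label and an empty tag.

A connected set of at most $m$ sites meets at most $2^d$ blocks. So if the tag of $z$ is a nonempty multiset, then $z$ is active and all blocks met by the tag belong to $\cN_{2^d}(z)$.

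We say that a configuration is \emph{retained} if
\begin{equation}\label{eq:retain}
\sum_{y\in\cN_R(z)}m_y\ge m\qquad\text{for every active }z .
\end{equation}

\begin{lemma}\label{lem:cancel}
The values of the configurations which are not retained sum to zero.
\end{lemma}

\begin{proof}
We need only consider configurations without mismatches. Condition \eqref{eq:retain} depends only on $\mu$ and the set of heavy blocks. Fix these data, and suppose that \eqref{eq:retain} fails at $z$. Then no block of $\cN_R(z)$ is heavy. Choose a component $\Gamma$ of $\{\mu>0\}$ which meets $D_z$.

If $|\Gamma|\ge m$, then $\Gamma$ would contain a connected set of $m$ sites meeting $D_z$. This set would lie in the blocks of $\cN_{2^d-1}(z)$, and \eqref{eq:retain} would hold. So $|\Gamma|<m$, the set $\Gamma$ lies in these blocks, and $\sum_{x\in\Gamma}\mu(x)<m$. The blocks which meet $\Gamma$, and their neighbors, are inactive or belong to $\cN_R(z)$. They are therefore quiet, of a common phase $q$. The sites outside $\Gamma$ adjacent to it have $\mu=0$, and so have label $q$. Thus the sites of $\Gamma$ with $\sigma_x\ne q$ form a compatible family of droplets.

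\emph{Erase} $\Gamma$ by resetting its labels to $q$ and deleting the tag droplets contained in it. This is done periodically. No block meets two periodic images of $\Gamma$, because the periods are at least $2b$.

Fix the erased configuration. To undo the erasure, we choose a compatible family $\tau'$ in $\Gamma$ and, for each block $y$ meeting $\Gamma$, a multiset $\tau'_y$ in $\Gamma$ to add to its tag. Together they must cover each $x\in\Gamma$ exactly $\mu(x)$ times. Every such choice with all $c_y(\tau'_y)\ne0$ is permitted. Indeed, the blocks stay quiet since their masses are less than $m$. The tags keep degree less than $m$ since they lie in the blocks of $\cN_R(z)$, whose total mass is less than $m$.

The value of the erased configuration gets multiplied by $w^{\tau'}\prod_yc_y(\tau'_y)w^{\tau'_y}$. The sum of these factors is the part of \eqref{eq:formal} consisting of the monomials with covering function $\mu\one_\Gamma$. Their degree is positive and less than $m$, so this part is zero.
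\end{proof}

\subsection{Step 4 -- reweighting}

We write the value of a retained configuration as a network of block tensors $T_z$. To the block $z$ we assign the numerical factors coming from its own sites and its own tag, except for the networks $\langle F\rangle$ of the droplets in the tag. We keep $a_q$ and $r_q$ as numbers. The tensors $A^{(q)}$ and $B$, whether they come from the labeling or from a network $\langle F\rangle$ in a tag, are assigned to the block in which they are located. The bonds inside each block are contracted.

The legs crossing a face are grouped: first the $b^{d-1}$ legs of the labeling, then those of the tag droplets, in a fixed translation invariant order. We inject the set of finite sequences of indices into $\mathcal I$, sending $(q,\dots,q)$ of length $b^{d-1}$ to $q$. An inactive block of phase $q$ then has $T_z=a_qA^{(q)}$.

Let $o_z$ be the number of tensors $B$ assigned to $z$, plus $k_0$ if its tag is the remainder. Then $T_z$ is polynomial in $(\alpha,B)$, and $\|T_z\|\le C\|B\|^{o_z}$. A heavy block has $o_z\ge k_0$. Any other block has $m_z\le o_z^d$, by Step 1 and \eqref{eq:iso}. With \eqref{eq:retain} and $m=k_0^d$, this gives
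\[
o_z\ge1,\qquad\sum_{y\in\cN_R(z)}o_y\ge k_0\qquad\text{for every active }z.
\]
For active $z$ put
\[
\theta_z=(2R+1)^{-d}\sum_{y\in\cN_R(z)}(o_y-o_z).
\]
The relation $y\in\cN_R(z)$ is symmetric, so $\sum_z\theta_z=0$. We may therefore replace $T_z$ by $\eps^{\theta_z}T_z$. Since $|\cN_R(z)|\le(2R+1)^d$, we have $o_z+\theta_z\ge(2R+1)^{-d}k_0=\kappa+1$. For $\|B\|<\eps<1$ it follows that
\begin{equation}\label{eq:small}
\|\eps^{\theta_z}T_z\|\le C\eps^{o_z+\theta_z-1}\|B\|\le C\eps^\kappa\|B\| .
\end{equation}

\begin{proof}[End of proof of Theorem \ref{th:map}]
We apply Lemma \ref{lem:view} with views of radius $2R$. The state of an inactive block is its phase. The state of an active block, an element of $\Sigma$, consists of its labels and its tag, if any. In a retained configuration the view $v$ at $z$ determines $\eps^{\theta_z}T_z$, because the tags meeting an active block $y$ belong to blocks of $\cN_{2^d}(y)$. Call this tensor $T(v)$. Put $T(v)=0$ for views which occur in no retained configuration on $\Z^d$.

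We must check that no other state assignment $s$ contributes. Any $s$ defines a configuration. Suppose all its views occur in retained configurations. The view at a block shows that all blocks met by its tag have states in $\Sigma$. Since this holds everywhere, the blocks with states in $Q$ have mass zero, and the view at $z$ gives the true masses on $\cN_R(z)$. So the blocks with states in $\Sigma$ are exactly the active ones, and \eqref{eq:retain} holds.

Lemmas \ref{lem:view} and \ref{lem:cancel} now give $Z(A(\alpha,B),bL)=Z(\sum_qa_qA^{(q)}+\widehat B,L)$. The tensor $\widehat B$ is a real polynomial in $(\alpha,B)$, and $\|\widehat B\|\le C\eps^\kappa\|B\|$ by \eqref{eq:small}. For a view consisting of one block, $\theta_z=0$ and $o_z\ge k_0\ge2$. So $\widehat B_{q\dots q}=O(\|B\|^2)$. Put
\[
\nu=\sum_q\bigl(a_q+\widehat B_{q\dots q}\bigr),\qquad\alpha'_q=\frac{a_q+\widehat B_{q\dots q}}\nu,\qquad B'=\frac1\nu\Bigl(\widehat B-\sum_q\widehat B_{q\dots q}A^{(q)}\Bigr).
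\]
On $\Delta$ we have $\sum_q\alpha_q^N\ge n^{1-N}$. By \eqref{eq:aq}, $\nu$ is bounded away from zero if $w_0$ and $\bar\eps$ are small. This proves (a), (b) and (c).

For (d), note that $a_q$ and $r_q$ are polynomials in $\alpha$ and the closed networks of $B$. In a closed network of $\widehat B$, each outgoing leg forces the guess $\emptyset$. By the proof of Lemma \ref{lem:view}, the network is a sum over retained configurations with the given finite set of active blocks. In each term the powers of $\eps$ cancel, and what is left is a polynomial in $\alpha$ and the closed networks of $B$. So the similarity class of $\widehat B$ depends only on $\alpha$ and the similarity class of $B$. This class determines $\widehat B_{q\dots q}$. Similarity is preserved when the same combination of the $A^{(q)}$ is subtracted from two tensors, and (d) follows.
\end{proof}

\section{Properties of free energy and magnetization}\label{sec:flow}

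\subsection{The flow and the phase diagram}

We use the map of Theorem \ref{th:map} with some $\kappa\ge2$. It has the $2^n-1$ fixed points $(\alpha_S,0)$, $\emptyset\ne S\subset Q$. At $(\alpha_S,0)$ there are $|S|-1$ expanding directions. All have the eigenvalue $N=b^d$, which is the Nienhuis--Nauenberg condition. We define the free energy by
\[
f(\alpha,B)=\lim_{j\to\infty}(2b^j)^{-d}\log Z\bigl(A(\alpha,B),(2b^j,\dots,2b^j)\bigr).
\]

\begin{theorem}\label{th:flow}
Let $\eps$ be sufficiently small. For $\alpha\in\Delta$ and real $B\in\HH$ with $\|B\|<\eps/2$, there are real $C^\infty$ functions $g_q(\alpha,B)$ with $|g_q|+|\partial_\alpha g_q|\le C\|B\|^2$ and the following properties. Put $y_q=\alpha_qe^{g_q}$, and let $S$ be the set of those $q$ for which $y_q$ is largest.
\begin{itemize}
\item[(a)] The iterates of $\cR_\eps$ starting at $(\alpha,B)$ converge to $(\alpha_S,0)$.
\item[(b)] The free energy exists and $f=\log\max_qy_q$.
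\item[(c)] $f$ is real-analytic near every point where $|S|=1$.
\item[(d)] For each $B$, the map $\alpha\mapsto y/\sum_qy_q$ is a diffeomorphism of $\Delta$ which carries the phase diagram to that at $B=0$. In particular, the basin of $(\alpha_S,0)$ is a nonempty $C^\infty$ manifold, possibly with corners, of codimension $|S|-1$.
\end{itemize}
\end{theorem}

The functions $\log y_q$ play the role of the metastable free energies of Pirogov--Sinai theory \cite{Za}.

\begin{proof}
Let $(\alpha_j,B_j)$ be the trajectory and $\nu_j=\nu(\alpha_j,B_j)$. Since $N$ is even, $\alpha_j$ stays within $C\eps^2$ of $\Delta$. Also $\|B_j\|\le(C\eps^2)^j\|B\|$. So the trajectory is defined for all $j$, and $B_j\to0$.

By Theorem \ref{th:map}(d), $\alpha_j$ and $\nu_j$ do not change if at step $j$ we use $\cR_{\eps_j}$ with $\eps_j=\eps^{2^j}$. We do so from now on. This is allowed, since $\|B_j\|<\eps_j$ implies $\|B_{j+1}\|\le C\eps_j^3\le\eps_{j+1}/2$.

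\emph{The functions $g_q$.} In the variables $x_j=(\alpha_j,B_j/\eps_j)$, the steps are analytic and uniformly bounded on the product of $\Pi$ and the unit ball. Fix $\varrho=\min(w_0/4,1/(16n))$. By Cauchy's estimate, the steps have a Lipschitz constant $M\ge1$, independent of $j$ and $\eps$, on the complex balls of radius $\varrho$ around the points of a real trajectory. Hence $x_0\mapsto x_j$ is analytic on the complex ball of radius $\varrho M^{-j}$ around a real initial point, and moves $x_j$ by at most $\varrho$ there.

Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ below $1/(8n)$ and $\chi=1$ above $1/(4n)$. Define
\[
g_{j,q}=\sum_{i\ge j}N^{j-i-1}\chi(\alpha_{i,q})\log\frac{\nu_i\,\alpha_{i+1,q}}{\alpha_{i,q}^N},\qquad y_{j,q}=\alpha_{j,q}e^{g_{j,q}},\qquad g_q=g_{0,q}.
\]
Where $|\alpha_{i,q}|\ge1/(16n)$, the logarithm is analytic and $O(\|B_i\|^2)$. Thus $g_{j,q}=O(\eps_j^2)$. By Cauchy's estimate, the $k$-th derivative in $x_0$ of the $i$-th term of $g_q$ is at most $C_kM^{ik}\eps_i^2$. This is summable for every $k$, so $g_q$ is $C^\infty$. If only $\alpha$ is varied, we still have $\|B_i\|\le(C\eps^2)^i\|B\|$ on the complex ball. For small $\eps$ this gives $|g_q|+|\partial_\alpha g_q|\le C\|B\|^2$.

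\emph{The flow.} Say that $q$ is \emph{alive} at time $j$ if $\alpha_{j,q}\ge1/(4n)$, and \emph{dead} otherwise. If $q$ is alive, the definition of $g_{j,q}$ gives
\begin{equation}\label{eq:conj}
y_{j+1,q}=y_{j,q}^N/\nu_j .
\end{equation}
If $q$ is dead, then
\[
|\alpha_{j+1,q}|\le n^{N-1}|\alpha_{j,q}|^N+C\eps_j^2\le\tfrac14|\alpha_{j,q}|+C\eps_j^2 .
\]
So a dead phase stays dead and its weight tends to zero. Since $\max_q\alpha_{j,q}\ge1/n$, a dead phase never maximizes $y_{j,q}$.

It follows from \eqref{eq:conj} that the set of maximizers is $S$ for all $j$. It also follows that $\bar y_j=\max_qy_{j,q}$ satisfies $\bar y_{j+1}=\bar y_j^N/\nu_j$. For $q\notin S$, the ratio $y_{j,q}/\bar y_j<1$ is raised to the power $N$ at each step as long as $q$ is alive. So $q$ eventually dies. For $q\in S$ the $y_{j,q}$ are equal and $g_{j,q}\to0$. This proves (a).

\emph{The free energy.} The partition function of $A(\alpha_j,B_j)$ on the torus of side $2$ tends to $|S|^{1-2^d}>0$. Hence
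\begin{equation}\label{eq:series}
f=\sum_{j\ge0}N^{-j-1}\log\nu_j .
\end{equation}
Since $\log\nu_j=N\log\bar y_j-\log\bar y_{j+1}$ and $\log\bar y_j$ is bounded, the series telescopes to $\log\bar y_0$. This proves (b).

If $|S|=1$, the map $\alpha\mapsto(\alpha_q^N/\sum_{q'}\alpha_{q'}^N)_q$ has zero derivative at the vertex $\alpha_S$. So there is a small complex ball $\mathcal O\subset\Pi$ around $\alpha_S$ such that, for all large $j$, step $j$ maps $\mathcal O\times\{\|B\|<\eps_j\}$ into $\mathcal O\times\{\|B\|<\eps_{j+1}\}$, with $|\nu_j-1|<1/2$. The trajectories starting in a small complex neighborhood of our point all enter this set at a common time. There \eqref{eq:series} is a uniformly convergent series of analytic functions. This proves (c).

The map in (d) is $C^1$-close to the identity on the convex set $\Delta$. It is therefore injective, with invertible derivative. It sends each face of $\Delta$ into itself, so it has degree one and is onto. This proves (d).
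\end{proof}

\begin{remark}
For $n=2$ write $\alpha=\alpha_1$. The coexistence surface is $\alpha=\frac12+O(\|B\|^2)$, and the one-sided limits of the magnetization $\partial_\alpha f$ on it are $\pm2+O(\|B\|^2)$. All higher derivatives of $f$ also have one-sided limits. In \cite[Sec.~7]{KR2} the limits are obtained for the magnetization only, with error $O(\|B\|)$; the sharper error is mentioned there without proof.
\end{remark}

\subsection{The Ising model}

By the flow of the model \eqref{eq:model} we mean the coarse-graining step of Theorem \ref{th:entry}, with $\eta=\eps/2$, followed by iteration of $\cR_\eps$. Let $f_{\rm spin}=\lim|L|^{-1}\log Z_\gamma(L)$, and let $m^*(\beta)$ be the spontaneous magnetization of the unperturbed model.

\begin{theorem}\label{th:ising}
Fix $d\ge2$, $\beta>0$ and $O_1,\dots,O_J$.
\begin{itemize}
\item[(a)] If $h\ne0$ or $\beta<\beta_c$, then for small real $\gamma$ the model flows to the one-phase fixed point, and $f_{\rm spin}$ is real-analytic in $\gamma$.
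\item[(b)] If $\beta>\beta_c$, there are $\gamma_0>0$ and a $C^\infty$ function $h_c(\gamma)$, with $h_c(0)=0$, such that the following holds for real $|\gamma|<\gamma_0$ and all real $h$. The model flows to $\frac12A^{(1)}+\frac12A^{(2)}$ if $h=h_c(\gamma)$, and to a one-phase fixed point otherwise. The free energy is real-analytic in $(h,\gamma)$ for $h\ne h_c(\gamma)$, and is $C^\infty$ up to this surface from either side. The magnetization $\partial_hf_{\rm spin}$ has a positive jump at $h_c(\gamma)$, equal to $2m^*(\beta)+O(|\gamma|)$.
\item[(c)] At $(\beta,h)=(\beta_c,0)$, with $O_1=\sigma_0$, the conclusion of Theorem \ref{th:entry} is false for every $n$.
\end{itemize}
\end{theorem}

In (b), for small $h$ the first step is the one constructed at $(\beta,0)$, with $h$ treated as an extra coupling.

\begin{proof}
We have $f_{\rm spin}=b_0^{-d}\bigl(\log\nu_0+f(\alpha_Q,B(\gamma))\bigr)$ whenever $\|B(\gamma)\|<\eps/2$. So (a) follows from Theorem \ref{th:flow} with $n=1$.

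For (b), add $\sigma_0$ to the list of perturbations. By Theorems \ref{th:entry} and \ref{th:flow}, near $(h,\gamma)=(0,0)$ we have $f_{\rm spin}=\max(f_1,f_2)$ with $C^\infty$ functions $f_q=b_0^{-d}\log(\nu_0y_q)$. At the origin, the one-sided $h$-derivatives of $f_{\rm spin}$ are $\pm m^*(\beta)\ne0$. This forces $f_1=f_2$ and $\{\partial_hf_1,\partial_hf_2\}=\{m^*(\beta),-m^*(\beta)\}$ there. By the implicit function theorem, in a box $|h|\le h_0$, $|\gamma|<\gamma_0$ the set $\{f_1=f_2\}$ is the graph of a $C^\infty$ function $h_c$. Theorem \ref{th:flow} gives all the assertions in this box. For $|h|\ge h_0$ they follow from (a) and Remark \ref{rem:uniform}, after decreasing $\gamma_0$.

For (c), the conclusion of Theorem \ref{th:entry} would make $f_{\rm spin}$ the maximum of finitely many $C^\infty$ functions of the field near $0$. Then $f_{\rm spin}(h)=f_{\rm spin}(0)+m^*(\beta_c)h+O(h^2)$ as $h\downarrow0$. But $m^*(\beta_c)=0$ for all $d\ge2$ (see \cite{ADS} and the references there), and the magnetization at $\beta_c$ is at least $ch^{1/3}$ for small $h>0$ \cite{ABF}. So $f_{\rm spin}(h)-f_{\rm spin}(0)\ge c'h^{4/3}$, a contradiction.
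\end{proof}

\section{Final remarks and open problems}\label{sec:final}

The critical point is thus the only point of the Ising phase diagram which cannot be coarse-grained exactly into a small neighborhood of one of the fixed points $(\alpha_S,0)$. Several questions remain.
\begin{itemize}
\item We have not shown that a single simple map, such as those of \cite{KR2,EKR}, attracts a whole phase when it is iterated on the nearest-neighbor Ising tensor. It would also be useful to have a version of Theorem \ref{th:map} with a small rescaling factor.
\item We have considered only partition functions. One would like to follow local observables through both constructions, and so describe the Gibbs states of the perturbed model at $h_c$.
\item Section \ref{sec:entry} needs a path from the given model to a frozen one along which mixing holds. We do not know such a path for the order--disorder transition of the Potts model. The question of \cite{KR2}, whether that transition can be recovered by tensor RG, remains open. Theorems \ref{th:map} and \ref{th:flow} supply the analysis near the relevant fixed point.
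\item Nothing here constructs the critical fixed point.
\end{itemize}

\appendix

\section{Mixing for slowly varying couplings}\label{app}

We prove Proposition \ref{prop:mix} by a finite-size criterion. The arguments are of a standard type; compare \cite{MO,Pi,DGR}.

Let $\Lambda_k(x)=x+[-k,k]^d$ and $\Lambda_k=\Lambda_k(0)$. Fix a translation invariant class of profiles. In case I, let $\psi(k)$ be the supremum over the class of the difference between the probabilities of $\sigma_0=+1$ in $\Lambda_k$ with $+$ and $-$ boundary conditions. In case II, use instead the probabilities that an edge based at $0$ is open, with wired and free boundary conditions. The function $\psi$ is nonincreasing. By monotone coupling, the marginals on a cube $\Lambda$ of any two measures whose domains contain the $k$-neighborhood of $\Lambda$ are at total variation distance at most
\begin{equation}\label{eq:tv}
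2d\,|\Lambda|\,\psi(k).
\end{equation}

In case II, call $x$ \emph{$k$-good} if
\begin{itemize}
\item[(i)] an open path joins $\Lambda_k(x)$ to the boundary of $\Lambda_{5k}(x)$, and
\item[(ii)] any two open paths in $\Lambda_{4k}(x)$ from $\Lambda_{2k}(x)$ to the boundary are connected in $\Lambda_{4k}(x)$.
\end{itemize}
Let $\zeta(k)$ be the supremum, over the class and over boundary conditions on $\Lambda_{10k}$, of the probability that $0$ is not $k$-good. In case I put $\zeta=0$.

\subsection{Known results}

For the class consisting of a single constant profile $p\in[p_0,1]$,
\begin{equation}\label{eq:known}
k^d\psi(k)\to0,\qquad\zeta(k)\to0\qquad(k\to\infty).
\end{equation}
This is trivial for $p=1$. Otherwise it follows from these results.
\begin{itemize}
\item The difference $\langle\sigma_0\rangle^+_{\Lambda_k}-\langle\sigma_0\rangle^-_{\Lambda_k}$ decays exponentially in zero field for $\beta<\beta_c$ \cite{ABF,DT}, and in any nonzero field for all $\beta$ \cite[Sec.~6]{Ott1}. This covers case I.
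\item For the supercritical FK-Ising model in $d\ge3$, $\psi(k)\le\exp(-c(\log k)^{1+c})$ for $k$ divisible by $4$ \cite[Prop.~1.5]{DGR}. Moreover, by \cite[Thm.~3.1]{Pi} and \cite{Bo}, the following event has probability tending to one, uniformly in the boundary conditions on $\Lambda_{2k}$: some cluster of $\Lambda_k$ touches all faces and contains every open path in $\Lambda_k$ of diameter at least $k/10$. Applying this to $\Lambda_k$, $\Lambda_{4k}$ and $\Lambda_{5k}$ gives $\zeta(k)\to0$.
\item For the supercritical FK-Ising model in $d=2$, the dual model is subcritical. So dual connections decay exponentially under all boundary conditions \cite{ABF,DT}. The absence of long dual paths implies (i) and (ii). The usual coupling inside an outermost open circuit bounds $\psi(k)$ by the probability of a dual path from a neighborhood of $0$ to the boundary of $\Lambda_k$.
\end{itemize}

\subsection{The finite-size criterion}

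\begin{lemma}\label{lem:criterion}
There is $c_d>0$ such that the following holds for any translation invariant class of profiles. Suppose that $\zeta(k_1)<c_d$ for some $k_1$.
\begin{itemize}
\item[(a)] In case II, $\zeta(k)\le Ce^{-ck}$. If $\Lambda$ is a cube of side at most $20k$ and $\Lambda'$ is its $k$-neighborhood, then $\cU(\Lambda,\Lambda')$ fails with probability at most $Ce^{-ck}$, under any boundary conditions on $\Lambda'$. The constants depend only on $d$ and $k_1$.
\item[(b)] There is $k_2=k_2(d,k_1)$ such that, if $k_3^d\psi(k_3)<c_d$ for some $k_3\ge k_2$, then $\psi$ decays faster than any power.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $k/k_1$ is large. Consider the lattice $k_1\Z^d$, with diagonal neighbors counted as adjacent, and call its sites good or bad according to whether they are $k_1$-good. For good $x$ choose a path $\pi_x\subset\Lambda_{5k_1}(x)$ as in (i). By (ii), every open path which starts in $\Lambda_{2k_1}(x)$ and reaches distance $4k_1$ from $x$ is connected to $\pi_x$ within $\Lambda_{4k_1}(x)$. In particular this holds for $\pi_y$ if $y$ is a good neighbor of $x$.

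Given the edges outside $\Lambda_{10k_1}(x)$, the site $x$ is bad with probability at most $c_d$. We use only sites for which this cube lies in the domain. For small $c_d$, the Peierls argument shows that, with probability at least $1-Ce^{-ck}$, all bad clusters have diameter less than $k/100$. Assume this event. Recall that the outer boundary of a finite connected set in this lattice is connected \cite{Ti}.

Take the sites within distance $k/2$ of $\Lambda$, together with the bad clusters adjacent to them. The outer boundary of this set is a connected set of good sites, well inside the annulus. Every crossing of the annulus passes within $k_1$ of one of them. So all crossings are connected in the annulus through the paths $\pi_x$. This proves the bound for $\cU$, and hence also for (ii) at scale $k$. For (i), follow a straight line of sites outward from the origin, and bypass each bad cluster along its outer boundary. The paths $\pi_x$ along this route contain the required connection.

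(b) Couple monotonically the two extremal measures on $\Lambda_{4k}$. The two configurations agree on $\Lambda_{2k}$ except with probability $C_dk^d\psi(k)$. If they agree there, and in case II the event $\cU(\Lambda_k,\Lambda_{2k})$ also holds, they induce the same boundary condition on $\Lambda_k$. Otherwise the conditional probabilities at the origin differ by at most $\psi(k)$. Thus
\[
\psi(4k)\le\bigl(C_dk^d\psi(k)+Ce^{-ck}\bigr)\psi(k).
\]
Choose $c_d\le4^{-d-1}/C_d$, and choose $k_2$ so that $Ce^{-ck_2}\le4^{-d-1}$. By induction, $k^d\psi(k)$ decreases at least by a factor $2$ at each step along $k=4^jk_3$. Hence $\psi(4k)\le o(1)\psi(k)$ along this sequence. Since $\psi$ is nonincreasing, it decays faster than any power.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
The hypotheses of Lemma \ref{lem:criterion} are strict inequalities for finitely many finite-volume probabilities, which are continuous in the profile. By \eqref{eq:known} they hold for each constant profile $p\in[p_0,1]$, and hence for the class of constant profiles in a neighborhood of $p$. By the lemma and compactness, \eqref{eq:known} holds for the class of all constant profiles in $[p_0,1]$.

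This class therefore satisfies the hypotheses of the lemma for some $k_1$ and $k_3$. By uniform continuity, so does the class of all $\ell_0$-slow profiles, if $\ell_0$ is large. The latter class contains the $\ell$-slow profiles for every $\ell\ge\ell_0$. Now apply Lemma \ref{lem:criterion} and \eqref{eq:tv} with $k=\ell$.
\end{proof}

\end{document}
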